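# A short proof of the Holmer–Zworski theorem on slow solitons and delta impurities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Holmer and Zworski proved that a soliton of the cubic Schrödinger equation with a weak potential $q\delta_0$ follows an effective Newton law, with $H^1$ error $O(|q|^{1-3\delta})$, up to time $\delta(v_0^2+|q|)^{-1/2}\log(1/|q|)$. We give a short, elementary proof based on writing the energy as a perfect square. It uses no symplectic decomposition, spectral theory or iteration scheme. It also improves the error to $O(|q|^{1-\delta})$, uniformly in $\delta$.

## 1. Introduction

Consider
$$iu_t+\tfrac12u_{xx}+|u|^2u=q\delta_0u,\qquad u(0)=u_0\in H^1(\mathbb R).\tag{1}$$
Put $\eta=\operatorname{sech}$, $U=\frac12\eta^2$, $\psi(y)=(y\eta(y))'$, and
$$S_{a,v,\gamma}(x)=e^{i\gamma+iv(x-a)}\eta(x-a),\qquad \kappa=(v_0^2+|q|)^{1/2}.$$
The effective trajectory $(A,V,\Gamma)$ starts at $(a_0,v_0,\gamma_0)$ and solves
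$$\dot A=V,\qquad \dot V=-qU'(A),\qquad \dot\Gamma=\tfrac12+\tfrac12V^2-q(\eta\psi)(A).\tag{2}$$
Here $(\eta\psi)(A)=\eta^2(A)+\frac12A\,(\eta^2)'(A)$.

### Previous results

For $u_0=e^{iv_0x}\eta(x-a_0)$, so that $\gamma_0=a_0v_0$, the main theorem of Holmer and Zworski [HZ1, Theorem 1] states that
$$\|u(t)-S_{A(t),V(t),\Gamma(t)}\|_{H^1}\le C|q|^{1-3\delta},\qquad 0\le \kappa t\le\delta\log(1/|q|).\tag{3}$$

Their proof builds on Weinstein [W] and Fröhlich–Gustafson–Jonsson–Sigal [FGJS]. It decomposes $u$ symplectically, derives four modulation equations, and proves coercivity from the spectra of two Pöschl–Teller operators. It then iterates a Lyapunov estimate and an ODE comparison over about $\log(1/|q|)$ time intervals. It is written for $|v_0|\ll1$, and the time it reaches carries an unspecified constant factor.

The same framework was later applied to slowly varying potentials [HZ2] and rough nonlinear perturbations [AS]. Longer times have been reached in other settings: for even data by inverse scattering [DP], and for smooth potentials in three dimensions by normal forms [BM]. I know of no earlier proof of (3) simpler than the original.

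*The phase convention.* Theorem 1 of [HZ1] prints $e^{ivx}$ for $e^{iv(x-a)}$ and omits the factor $a$ in the last term of the phase equation. The first misprint is already visible for the free soliton. System (2) is the one derived in the body of that paper (§2.3 and Proposition 5.2). To keep the printed form $e^{iVx+i\Theta}\eta(x-A)$ with $\Theta(0)=0$, take $\Theta=\Gamma-AV$. It solves $\dot\Theta=\frac12-\frac12V^2-q\eta^2(A)$.

### The result

**Theorem.** For every $K\ge1$ there are $q_0,c,C>0$ with the following property. Let $0<|q|\le q_0$, $|v_0|\le K$ and $a_0,\gamma_0\in\mathbb R$. Let $u_0=S_{a_0,v_0,\gamma_0}$ or, more generally, let
$$\|u_0-S_{a_0,v_0,\gamma_0}\|_{H^1}\le K|q|,\qquad \int|u_0|^2=2,\qquad \operatorname{Im}\int\bar u_0u_0'=2v_0.\tag{4}$$
Then
$$\|u(t)-S_{A(t),V(t),\Gamma(t)}\|_{H^1}\le C|q|e^{\kappa t}\qquad\text{for all }t\ge0,\tag{5}$$
$$\inf_{a,v,\gamma}\|u(t)-S_{a,v,\gamma}\|_{H^1}\le C|q|(1+\kappa t)\qquad\text{for }0\le\kappa t\le c|q|^{-1/4}.\tag{6}$$

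Estimate (5) gives (3) on the whole stated interval, with $1-\delta$ in place of $1-3\delta$. By (6), the distance to the solitons grows at most linearly, on a much longer interval. The proof occupies Sections 2–4. Section 5, which is not needed for (3), deduces the refinement [HZ1, Theorem 2].

### What is new

The new contributions are the proof and the bounds (5) and (6). We define the velocity $v$ as half the momentum, and the position by $\dot a=v$. Everything is then controlled by one function,
$$h=u_x+(m-iv)u,\qquad m(t,x)=\int_{-\infty}^x|u|^2-1.$$

- The internal energy is exactly $\|h\|_{L^2}^2$. A first-order ODE shows that $\|h\|_{L^2}$ bounds the distance to a soliton, with no smallness assumption. This replaces the symplectic decomposition and the spectral theory.
- The function $h$ solves a linear Schrödinger equation. This gives Newton's law with an error that carries a factor $q$. The energy estimate then closes in one step, which replaces the iteration.

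Several ideas are borrowed. The perfect-square (Bogomol'nyi) form of the energy is known in physics [OR]. The equation for $h$ is a one-dimensional analogue of the conjugation identities in [KKO]. Tracking a soliton by its momentum and a truncated centre of mass goes back to [BJ] and [K]. Comparing the conserved energy with the classical energy is taken from [HZ1], and the test function $\psi$ from [W]. Unlike the method of [HZ1], ours relies on the potential being a point interaction.

### Conventions

The only fact about (1) that we quote is standard well-posedness ([C, Theorem 3.7.1], [FOO]). There is a unique solution $u\in C(\mathbb R;H^1)\cap C^1(\mathbb R;H^{-1})$, and it conserves
$$\int|u|^2\qquad\text{and}\qquad\int(|u_x|^2-|u|^4)+2q|u(t,0)|^2 .$$

We write $\|\cdot\|$ for the $L^2(\mathbb R)$ norm. Implicit constants depend only on $K$, and $|q|$ is small. For bounded $v$, the map $(a,v,\gamma)\mapsto S_{a,v,\gamma}\in H^1$ is uniformly Lipschitz.

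## 2. The energy is a square

**Lemma 1.** Let $f\in H^1$ with $\|f\|^2=2$. Put $m(x)=\int_{-\infty}^x|f|^2-1$ and $h=f'+mf$, and let $b$ be a zero of $m$. Then
$$\|h\|^2=\int(|f'|^2-|f|^4)+\tfrac23,\qquad \min_\theta\|f-e^{i\theta}\eta(\cdot-b)\|_{H^1}\lesssim\|h\|.$$

*Proof.* For the identity, expand the square and use $\int m(|f|^2)'=-\int|f|^4$ and $\int m^2m'=\frac23$.

For the inequality, translate so that $b=0$. Then $xm(x)\ge0$. Suppose that $z'+pz=F$ and $z(0)=0$, where $p=\tanh$ or $p=\tanh+m$. The integrating factor gives
$$|z(x)|\le\Big|\int_0^x\frac{\cosh y}{\cosh x}\,|F(y)|\,dy\Big|\le2\,(e^{-|\cdot|}*|F|)(x).$$
By Young's inequality, $\|z\|_{L^s}\le4\|F\|_{L^s}$ for $s=2,\infty$. We apply this twice.

First, let $R=m'+m^2-1$. It vanishes at $-\infty$ and satisfies $R'=2\operatorname{Re}(\bar fh)$, so $\|R\|_\infty\lesssim\|h\|$. The function $n=m-\tanh$ solves $n'+(\tanh+m)n=R$ with $n(0)=0$. Hence $\|n\|_\infty\lesssim\|h\|$.

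Second, $z=f-f(0)\eta$ solves $z'+z\tanh=h-nf$ with $z(0)=0$. Hence $\|z\|\lesssim\|h\|$, and the equation gives $\|z'\|\lesssim\|h\|$. Finally, $\|f\|=\|\eta\|$ implies $\big||f(0)|-1\big|\le\|z\|$. ∎

## 3. Velocity and position

Let $u$ be as in the Theorem. Put $\rho=|u|^2$, $j=\operatorname{Im}(\bar uu_x)$, $m=\int_{-\infty}^x\rho-1$, and
$$v=\tfrac12\int j\,dx,\qquad a=a_0+\int_0^tv,\qquad h=u_x+(m-iv)u,$$
$$D(t)=\|h(t)\|,\qquad N(t)=|q|+\sup_{[0,t]}D.$$

Pairing (1) with $\chi u$, for bounded Lipschitz real $\chi$, gives the continuity equation
$$\frac d{dt}\int\chi\rho=\int\chi'j.\tag{7}$$
In particular, $m_t=-j$.

Apply the identity of Lemma 1 to $f=e^{-ivx}u$, for which $\|f'\|^2=\|u_x\|^2-2v^2$. Conservation of energy becomes
$$D^2+2v^2+2q\rho(t,0)=\text{const}.\tag{8}$$

With $S=S_{a_0,v_0,\gamma_0}$, we have at $t=0$
$$h=(\partial_x+m-iv_0)(u_0-S)+(m-\tanh(\cdot-a_0))S,$$
so $D(0)\lesssim|q|$ by (4). Also $\rho(t,0)\lesssim\|u_x\|\lesssim1+D+|v|$. Thus (8) gives $D^2+2v^2\le2v_0^2+C|q|(1+D+|v|)$. Therefore, for all $t$,
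$$D+|v|\lesssim\kappa\lesssim1,\qquad\|u\|_{H^1}\lesssim1.\tag{9}$$

Formally $\dot v=\frac q2\rho_x(t,0)$, and $\frac12\rho_x=-m\rho+\operatorname{Re}(\bar uh)$. The next lemma justifies this and bounds the contribution of $h$.

**Lemma 2 (force).** On every time interval $I$ of length at most $1$, the function $v$ is absolutely continuous and
$$\|\dot v+q\,(m\rho)(\cdot,0)\|_{L^2(I)}\lesssim|q|\big(|q|+\sup_ID\big).$$

*Proof.* Let $v_I$ be the value of $v$ at the left endpoint of $I$. Put
$$k=u_x+(m-iv_I)u,\qquad M=|q|+\sup_I\|k\|,\qquad L=i\partial_t+\tfrac12\partial_x^2+\rho.$$
Since $m_x=\rho$, $m_t=-j$ and $\frac12\rho_x+ij=\bar uu_x$, we have
$$Lk-(\partial_x+m-iv_I)Lu=\rho u_x-(\tfrac12\rho_x+ij)u=0.$$
This computation is valid in $H^{-2}$, because $m_x\in C(I;H^1)$ and $m_t\in C(I;L^2)$. By (1), $Lu=qu(t,0)\delta_0$. Hence
$$ik_t+\tfrac12k_{xx}=-\rho k+qu(t,0)\big[\delta_0'+(m(t,0)-iv_I)\delta_0\big].\tag{10}$$

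The free group $W(t)=e^{it\partial_x^2/2}$ satisfies
$$|(W(t)f)(0)|\le|t|^{-1/2}\|f\|_{L^1},\qquad \|(W(t)f)(0)\|_{L^2_t(0,1)}\lesssim\|f\|.\tag{11}$$
The first bound follows from the explicit kernel. The second, which we need only for $f\in H^1$, is the usual local smoothing estimate. To prove it, consider $\int e^{-it\xi^2/2}\hat f(\xi)\,d\xi$. On $|\xi|\le1$ use Cauchy–Schwarz. On each of $\pm\xi>1$, substitute $\lambda=\xi^2/2$ and use Plancherel in $t$; the squared norm is at most $C\int_{|\xi|>1}|\hat f|^2|\xi|^{-1}d\xi$.

Let $\chi_\epsilon\ge0$ be an even mollifier, and put $\beta_\epsilon(t)=(\chi_\epsilon*k)(t,0)$. Convolve (10) with $\chi_\epsilon$, apply Duhamel's formula on $I$, and evaluate at $x=0$. The term $\delta_0'$ contributes nothing, because $W(t)\chi_\epsilon'$ is odd. The term $\delta_0$ contributes $O(|q|)$, by the first bound in (11). The second bound and Minkowski's inequality control the initial value and the term $\rho k$. Thus, uniformly in $\epsilon$,
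$$\|\beta_\epsilon\|_{L^2(I)}\lesssim M.$$

Now let $v_\epsilon=\frac12\operatorname{Im}\int\bar u\,(\chi_\epsilon*u_x)$. Convolution with $\chi_\epsilon'$ is smoothing and skew-adjoint, and it commutes with $\partial_x^2$. So (1) gives
$$\dot v_\epsilon=q\operatorname{Re}\big[\bar u\,(\chi_\epsilon*u_x)\big](t,0)-\operatorname{Re}\int\rho\bar u\,(\chi_\epsilon*u_x).$$
As $\epsilon\to0$, the last term tends to $\frac12\int\rho\rho_x=0$. Substituting $u_x=k-(m-iv_I)u$ in the first term gives
$$\dot v_\epsilon=-q\,(m\rho)(t,0)+q\operatorname{Re}\big(\bar u(t,0)\beta_\epsilon\big)+o(1)\quad\text{in }L^2(I),$$
by bounded convergence. Since $v_\epsilon\to v$ boundedly, it follows that $v\in H^1(I)$ and
$$\|\dot v+q\,(m\rho)(\cdot,0)\|_{L^2(I)}\lesssim|q|M.$$
By (9), $M\lesssim1$, so this estimate gives $|v-v_I|\lesssim|q|$ on $I$. As $k=h+i(v-v_I)u$, we conclude that $M\lesssim|q|+\sup_ID$. ∎

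**Lemma 3 (position).** If $\int_0^tD\le1$, then
$$\min_\theta\|u(t)-S_{a(t),v(t),\theta}\|_{H^1}\lesssim N(t).$$

*Proof.* Let $b$ be a zero of $m(t,\cdot)$. By Lemma 1 and (9), it suffices to show that $|b-a|\lesssim N$.

Let $\phi(y)=\tanh(qy)/q$. Then
$$|\phi|\le\min(|y|,|q|^{-1}),\qquad\phi'=1-q^2\phi^2\in(0,1],\qquad|\phi(y)-y|\le q^2|y|^3.$$
Define the truncated moments
$$B=\int\phi(x-a)\rho\,dx,\qquad\sigma=\|\phi(\cdot-a)u\|.$$
For any $d\in\mathbb R$, Cauchy–Schwarz gives
$$\Big|B-\int\phi(y)\eta^2(y-d)\,dy\Big|\le\big\||u|-\eta(\cdot-a-d)\big\|\,\big(\sigma+\|y\eta(y-d)\|\big).\tag{12}$$
By (4), $\sigma(0)\lesssim1$. Then (12) with $d=0$ gives $|B(0)|\lesssim|q|$.

The function $j-v\rho=\operatorname{Im}(\bar uh)$ has integral zero. So (7) and $\dot a=v$ give, with $\phi$ evaluated at $x-a$,
$$\sigma\dot\sigma=\int\phi\phi'\operatorname{Im}(\bar uh),\qquad\dot B=-q^2\int\phi^2\operatorname{Im}(\bar uh).$$
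Thus $|\dot\sigma|\le D$ and $|\dot B|\le|q|\sigma D$. By hypothesis, $\sigma\lesssim1$ and $|B|\lesssim|q|$ on $[0,t]$.

Now take $d=b-a(t)$. There is mass $1$ on each side of $b$, so $|\phi(d)|\le\sigma$, and hence $|d|\lesssim1$. The integral in (12) therefore equals $2d+O(q^2)$. By Lemma 1, the right side of (12) is $O(D)$. So $|d|\lesssim|q|+D$. ∎

## 4. Proof of the Theorem

Put $\tau=1+\kappa t$ and $T=c\kappa^{-1}|q|^{-1/4}$. Let $r=\dot v+qU'(a)$ be the error in Newton's law.

**Step 1: the shape.** Suppose that $t\le T$ and $\int_0^tD\le1$. On $[0,t]$, Lemma 3 shows that $\rho$ and $m$ are uniformly within $O(N)$ of $\eta^2(\cdot-a)$ and $\tanh(\cdot-a)$. Since $U'=-\eta^2\tanh$,
$$\rho(\cdot,0)=2U(a)+O(N),\qquad(m\rho)(\cdot,0)=U'(a)+O(N).$$
Summing Lemma 2 over intervals of length at most $1$ gives
$$\int_0^t|r|\lesssim|q|(1+t)N(t).\tag{13}$$

The classical energy $\frac12v^2+qU(a)$ has derivative $vr$. So (8), (9) and (13) give
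$$D(t)^2=D(0)^2-4\int_0^tvr+O(|q|N(t))\lesssim|q|\tau N(t).$$
The same bound holds at earlier times, and its right side is nondecreasing. Hence $N^2\lesssim|q|\tau N$, that is,
$$N(t)\lesssim|q|\tau.\tag{14}$$

Since $\kappa\ge|q|^{1/2}$, this yields $\int_0^tD\le C|q|^{1/2}\tau^2\le\frac12$ when $c$ and $q_0$ are small. By continuity, the hypothesis $\int_0^tD\le1$ holds on all of $[0,T]$. Lemma 3 and (14) now prove (6). We also record that, on $[0,T]$,
$$\int_0^t(N^2+|r|)\lesssim q^2\kappa^{-1}\tau^3.\tag{15}$$

**Step 2: the phase.** The function $\psi$ is even, and
$$\int\eta\psi=1,\qquad\big(\tfrac12\partial_y^2+3\eta^2-\tfrac12\big)\psi=\eta.$$
The second identity is the derivative at $\mu=1$ of $\frac12\eta_\mu''+\eta_\mu^3=\frac12\mu^2\eta_\mu$, where $\eta_\mu(y)=\mu\eta(\mu y)$.

On $[0,T]$, define the absolutely continuous function
$$Z(t)=\int e^{-ivy}u(t,y+a)\psi(y)\,dy.$$
With $\theta$ as in Lemma 3, we have $Z=e^{i\theta}+O(N)$, and $N$ is small. So $Z=|Z|e^{i\gamma}$ with $\gamma$ absolutely continuous and $\gamma(0)=\gamma_0+O(|q|)$. Write
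$$u(t,x)=e^{i\gamma+ivy}\big(\eta(y)+w(t,y)\big),\qquad y=x-a,\qquad w=w_1+iw_2,$$
with $w_1,w_2$ real. Then
$$\|w\|_{H^1}\lesssim N,\qquad\int\psi w_2=0,\qquad\int\eta w_1=-\tfrac12\|w\|^2.\tag{16}$$
These follow from Lemma 3, the definition of $\gamma$, and conservation of mass, respectively.

Put $\omega=\dot\gamma-\frac12-\frac12v^2$. Substituting in (1) and using $\dot a=v$, we get
$$\begin{aligned}iw_t+\big(\tfrac12\partial_y^2+3\eta^2-\tfrac12\big)w_1&+i\big(\tfrac12\partial_y^2+\eta^2-\tfrac12\big)w_2\\&=(\omega+\dot vy+q\delta_{-a})(\eta+w)+O_{L^2}(N^2).\end{aligned}\tag{17}$$
This holds for almost every $t$ when tested against Schwartz functions. Test against $\psi$ and take real parts. The time derivative drops out by (16), and $\int y\eta\psi=0$ by parity. Thus
$$\int\eta w_1=\omega|Z|+q(\eta\psi)(a)+O(N^2+|\dot v|N).$$
The left side is $O(N^2)$ by (16). Also $|Z|=1+O(N)$, $|\dot v|\le|q|+|r|$ and $|q|\le N\le1$. Therefore
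$$\dot\gamma=\tfrac12+\tfrac12v^2-q(\eta\psi)(a)+O(N^2+|r|).\tag{18}$$

**Step 3: comparison with (2).** Let $z=\kappa|a-A|+|v-V|$. We have $|U''|=|2\eta^2-3\eta^4|\le1$ and $|q|\le\kappa^2$, so
$$z(t)\le\kappa\int_0^tz+\int_0^t|r|.$$
Since $\int_0^\infty e^{-s}(1+s)^3ds<\infty$, Gronwall's inequality and (15) give $z\lesssim q^2\kappa^{-1}e^{\kappa t}$.

Conservation of $\frac12V^2+qU(A)$ gives $|V|\le\kappa$. So (18) implies $|\dot\gamma-\dot\Gamma|\lesssim\kappa z+N^2+|r|$. Integrating, and using $\kappa\ge|q|^{1/2}$, we obtain on $[0,T]$
$$|a-A|\lesssim|q|e^{\kappa t},\qquad|v-V|+|\gamma-\Gamma|\lesssim|q|^{3/2}e^{\kappa t}+|\gamma(0)-\gamma_0|.\tag{19}$$
Together with $\|u-S_{a,v,\gamma}\|_{H^1}\lesssim|q|\tau$, this proves (5) for $t\le T$.

For $t\ge T$ we have $|q|e^{\kappa t}\ge|q|\exp(c|q|^{-1/4})\ge1$. In that range (5) follows from (9) and $|V|\le\kappa$. ∎

## 5. The symplectic parameters

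Theorem 2 of [HZ1] is phrased in terms of symplectically orthogonal parameters. We now recover these. For $p=(a,v,\gamma,\mu)$ with $\mu>0$, let
$$(G_pf)(x)=e^{i\gamma+iv(x-a)}\mu f(\mu(x-a)).$$
These maps form a group. The orthogonality conditions of [HZ1] are $\ell(G_p^{-1}u-\eta)=0$, where
$$\ell(w)=\Big(\int y\eta\,w_1,\ \int\eta'w_2,\ \int\psi w_2,\ \int\eta w_1\Big).$$

**Corollary.** In the setting of the Theorem, assume only the first condition in (4). After decreasing $c$ and $q_0$, there is a $C^1$ path $\hat p=(\hat a,\hat v,\hat\gamma,\hat\mu)$ on $0\le\kappa t\le c|q|^{-1/4}$ that satisfies the orthogonality conditions and
$$\|u-G_{\hat p}\eta\|_{H^1}\lesssim|q|(1+\kappa t).$$
If $u_0=S_{a_0,v_0,\gamma_0}$, then also
$$|\hat a-A|\lesssim|q|e^{\kappa t},\qquad|\hat v-V|+|\hat\gamma-\Gamma|\lesssim|q|^{3/2}e^{\kappa t},\qquad|\hat\mu-1|\lesssim q^2(1+\kappa t)^2.$$

For $\kappa t\le\delta\log(1/|q|)$, these four bounds give the powers $1-\frac\delta2$, $1-\delta$, $\frac32-\delta$ and $2-\delta$ of $|q|$. The powers in [HZ1, Theorem 2] are $1-\frac\delta2$, $1-3\delta$, $\frac32-3\delta$ and $2-\delta$.

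The parameter bounds are stated in [HZ1] for perturbed data too, but the proof there assumes exact data. Some such restriction is necessary: for $u_0=G_{(0,0,0,1+|q|)}\eta$, one has $\hat\mu(0)-1=|q|$.

*Proof.* We first reduce to (4). Let $\lambda=\frac12\|u_0\|^2=1+O(|q|)$. The function $\lambda^{-1}u(\lambda^{-2}t,\lambda^{-1}x)$ solves (1) with coupling $q/\lambda$. It has mass $2$ and initial momentum $2\tilde v_0$, where $\tilde v_0=v_0+O(|q|)$. Its initial value is within $O(|q|)$ of $S_{\lambda a_0,\tilde v_0,\gamma_0}$ in $H^1$. The spatial rescaling belongs to the group, and $\kappa$ changes by a bounded factor. So we may assume (4) and use the notation of Section 4.

The map $(p,w)\mapsto\ell(G_p^{-1}(\eta+w)-\eta)$ is smooth for $w\in H^{-1}$, as one sees by moving $G_p^{-1}$ onto the test functions. At $p=e:=(0,0,0,1)$ its value is $\ell(w)$. Its $p$-derivative at $(e,0)$ is $\operatorname{diag}(-1,1,-1,-1)$. For $w=w(t)$, the implicit function theorem therefore gives a zero $p(t)=e+O(|\ell(w)|)$, continuous in $t$.

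Define $\hat p$ by $G_{\hat p}=G_{(a,v,\gamma,1)}G_p$. Explicitly,
$$\hat p=(a+p_1,\ v+p_2,\ \gamma+p_3+vp_1,\ p_4)=(a,v,\gamma,1)+O(|\ell(w)|).\tag{20}$$
This is a continuous branch of nondegenerate zeros of the $C^1$ function $(t,p)\mapsto\ell(G_p^{-1}u(t)-\eta)$, so it is $C^1$. Since $|\ell(w)|\lesssim N$, the first bound follows from (14). The mass identity $2=\hat\mu\,(2+\|G_{\hat p}^{-1}u-\eta\|^2)$ gives $|\hat\mu-1|\lesssim N^2$.

For exact data no rescaling is needed, $w(0)=0$ and $\gamma(0)=\gamma_0$. By (16), $\ell_3=0$ and $\ell_4=O(N^2)$. Since $\eta+w$ has zero momentum, $2\ell_2=\operatorname{Im}\int\bar ww_y=O(N^2)$.

Finally, test (17) against $y\eta$ and take imaginary parts. Using $(\frac12\partial_y^2+\eta^2-\frac12)(y\eta)=\eta'$ and (18), we get
$$\dot\ell_1=-\ell_2+O(N^2+|r|).$$
By (14) and (15), $|\ell(w)|\lesssim q^2\kappa^{-1}\tau^3\lesssim|q|^{3/2}e^{\kappa t}$. The remaining bounds follow from (19) and (20). ∎
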